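\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{theo}{section}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{{\rm Sine}_1}
\newcommand{\dd}{\mathsf{d}}
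\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of GOE statistics on antitrees]{A short proof of GOE
statistics for Anderson models on antitrees and thin boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadel proved that the Anderson model with fixed disorder has $\Sine$ eigenvalue
statistics along suitable sequences of finite antitrees. We give a short proof
of this theorem. It covers arbitrarily thin boxes, and all but countably many
energies in the same range. An expansion of the characteristic polynomial in
principal minors reduces the model to a finite Gaussian matrix. The diagonal of
this matrix can be adjusted through the length of the box, which allows a direct
comparison with the GOE. Neither transfer matrices, nor stochastic differential
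equations, nor universality theorems for Wigner matrices are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Anderson model \cite{And} is the sum of the adjacency matrix of a graph and
a diagonal matrix with independent identically distributed entries. In the
localized regime its eigenvalues are locally Poisson distributed \cite{Mi}. In
the delocalized regime they are expected to behave like those of the Gaussian
Orthogonal Ensemble (GOE), in which every entry is random.

Let us fix the conventions for the latter. A GOE matrix $G_N$ is a real
symmetric $N\times N$ matrix whose entries on and above the diagonal are
independent centered Gaussians, of variance $2$ on the diagonal and $1$ off it.
Spectra are regarded as counting measures, with multiplicities, and
$\Rightarrow$ denotes convergence in distribution. For point processes this
refers to the vague topology. The process $\Sine$, normalized to intensity one,
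is the classical bulk limit of the GOE \cite{Me}: for every bounded real
sequence $(\mu_N)$,
\begin{equation}\label{eq-GOE}
\frac{\sqrt N}{\pi}\,\spec(G_N-\mu_N)\;\Rightarrow\;\Sine
\qquad\text{as } N\to\infty .
\end{equation}
In this form the statement is a special case of \cite[Theorem~1]{VV1}, where the
intensity is $1/2\pi$. It is the only fact about random matrix eigenvalues that
we use.

Valk\'o and Vir\'ag \cite{VV2} obtained $\Sine$ statistics for Anderson models
on long strips in $\ZZ^2$ with vanishing disorder, and Sadel and Vir\'ag
\cite{SV} extended this to almost all energies. Sadel \cite{Sa2} then found
graphs on which the disorder can be kept fixed. They are antitrees, whose
mean-field structure averages the potential \cite{Sa1}. His proof constructs
transfer matrices from Schur complements and estimates the harmonic means that
appear in them. It then applies the limit theorem of \cite{SV} for random matrix
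products with expanding directions, and takes the small noise limit of the
resulting stochastic differential equation (SDE). This yields a Gaussian matrix
which is not a GOE matrix, and the last step is the universality theory for
Wigner matrices \cite{ESYY}. Bourgade and Huang \cite{BH} have recently given a
new approach to that theory, based on the local semicircle law and loop
equations. We are not aware of another proof of Sadel's theorem.

The proof below replaces this machinery by two lemmas, each with a proof of a
few lines. The first (Lemma~\ref{lem-det}) justifies first order perturbation
theory for a cluster of $N$ almost degenerate eigenvalues. It only requires the
rest of the Green function to have bounded entries, which one reads off from an
explicit formula. The second (Lemma~\ref{lem-var}) says that the spectrum of a
traceless GOE matrix is almost independent of its diagonal. Consequently the
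missing diagonal variance of the limiting Gaussian matrix can be supplied by a
\emph{deterministic} diagonal matrix. Any such matrix can be produced by
choosing the length of the box.

Several ingredients come from earlier work. The order of limits, the use of
rationally independent angles, and the Gaussian matrix in
Proposition~\ref{prop-width} with its covariance calculation go back to
\cite{VV2}. Lemma~\ref{lem-generic} is a variant of \cite[Lemma~5.2]{SV}. The
reduction to a planar grid, with the harmonic mean as effective energy, is from
\cite{Sa1,Sa2}. Lemma~\ref{lem-det} combines Fredholm's expansion and Hadamard's
inequality with an orthogonality argument, as used for characteristic
polynomials in \cite{BCG} and for partition functions in \cite{CSZ}.
Lemma~\ref{lem-var} is an instance of the linearized Gaussian Brascamp--Lieb
inequality, see \cite{BCLM,Co}. What we add is the use of these two tools in
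this problem, together with the adjustment of the diagonal.

\subsection{The graphs and their random matrices}

Let $\Delta_n$ be the adjacency matrix of the path $\{1,\ldots,n\}$. The grid
$\Lambda=\{1,\ldots,n\}\times\{1,\ldots,r\}$ with point weight $w\in\RR$ has the
adjacency matrix
$$
A\,=\,\Delta_n\otimes\II_r\,+\,\II_n\otimes\Delta_r\,+\,w\,\II_{nr}\,.
$$
Put $1_s=s^{-1/2}(1,\ldots,1)^\top\in\RR^s$ and $P_s=1_s1_s^\top$.

\begin{definition}
The antitree of width $s$ over $\Lambda$ is the weighted graph on
$\Lambda\times\{1,\ldots,s\}$ with adjacency matrix $A\otimes P_s$. Its Anderson
model with single site distribution $\nu$ is
$$
H^w_{n,r,s}\,=\,A\otimes P_s\,+\,V\,,\qquad
V=\diag(v_{p,\ell})_{p\in\Lambda,\;1\le\ell\le s}\,,
$$
where the $v_{p,\ell}$ are independent with law $\nu$.
\end{definition}

\subsection{Main results}

\begin{assumption}
The distribution $\nu$ is supported in $[-\sigma,\sigma]$ and is not a point
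mass.
\end{assumption}

With $v$ denoting a random variable of law $\nu$, define
$$
h_z=\Big(\EE\,\frac1{z-v}\Big)^{-1},\qquad
I_{w,\nu}=\{\lambda\in\RR\,:\,|\lambda|>\sigma,\;|h_\lambda-w|<4\}\,.
$$

\begin{theo}\label{th-main}
For all but countably many $\lambda\in I_{w,\nu}$ the following holds. Given any
increasing function $f$ with $f(n)\to\infty$, there are integers $n_k,r_k,s_k$
and constants $\Nn_k>0$ with
$$
r_k\to\infty,\quad \frac{n_k}{r_k}\to\infty,\quad\frac{s_k}{n_k}\to\infty,
\qquad r_k<f(n_k),\quad \frac{s_k}{n_k}<f(n_k),
$$
such that
$$
\Nn_k\,\spec(H^w_{n_k,r_k,s_k}-\lambda)\;\Rightarrow\;\Sine
\qquad\text{as } k\to\infty .
$$
\end{theo}

This contains the main theorem of \cite{Sa2}, which is stated for centered $\nu$
and almost every $\lambda\in I_{w,\nu}$.

The application to thin boxes in $\ZZ^3$ given there follows at once. For
$s\geq3$ let $\Delta_{n,r,s}$ be the adjacency matrix of the $n\times r\times s$
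box, made periodic in the third direction, and let $\Pp=\II_{nr}\otimes P_s$.
Since $1_s$ is an eigenvector of the $s$-cycle with eigenvalue $2$, we have
$\Pp\Delta_{n,r,s}=A\otimes P_s$ with $w=2$.

\begin{coro}
For all but countably many $\lambda\in I_{2,\nu}$, the conclusion of
Theorem~\ref{th-main} holds for $\Pp\Delta_{n,r,s}+V$.
\end{coro}

\begin{remark}
Our sequences $n_k$ differ from those of \cite{Sa2}, and as there, we have no
bound on their growth. The SDE description for a fixed ratio $s/n$, an
intermediate result of \cite{Sa2}, is bypassed and not reproved.
\end{remark}

\section{The characteristic polynomial}

Fix $\lambda\in I_{w,\nu}$ and a closed disc $\DD\subset\CC\setminus[-\sigma,\sigma]$
centered at $\lambda$ on which $\EE(z-v)^{-1}\neq0$. Then $h_z$ is holomorphic
and non-zero on $\DD$, and
\begin{equation}\label{eq-hprime}
\sigma_\lambda^2:=\Var\frac1{\lambda-v}>0\,,\qquad
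h'_\lambda=h_\lambda^2\,\EE\frac{1}{(\lambda-v)^{2}}=1+h_\lambda^2\sigma_\lambda^2\,.
\end{equation}
For $z\in\DD$ let $\xi(z)=\diag(\xi_p(z))_{p\in\Lambda}$, where
$$
\xi_p(z)\,=\,\frac1s\sum_{\ell=1}^s\Big(\frac1{z-v_{p,\ell}}-\frac1{h_z}\Big)\,.
$$
The $\xi_p(z)$ are independent and centered. With $C$ independent of $s$ and
$z\in\DD$, they satisfy
\begin{equation}\label{eq-xi}
\EE|\xi_p(z)|^2\le \frac Cs\,,\qquad \EE\,\xi_p(\lambda)^2=\frac{\sigma_\lambda^2}{s}\,.
\end{equation}

\begin{lemma}\label{lem-char}
If $z\in\DD$ and $h_z\notin\spec A$, then
$$
\det(z-H^w_{n,r,s})\,=\,\det(z-V)\;h_z^{-nr}\,\det(h_z-A)\;
\det\big(\II-\xi(z)R(z)\big)\,,
$$
where $R(z)=h_z^2\,(h_z-A)^{-1}-h_z$.
\end{lemma}

\begin{proof}
For $\Phi=\II_{nr}\otimes1_s$ we have $A\otimes P_s=\Phi A\Phi^\top$ and
$\Phi^\top(z-V)^{-1}\Phi=h_z^{-1}+\xi(z)$. The identity
$\det(\II-XY)=\det(\II-YX)$ gives
$$
\det(z-H^w_{n,r,s})=\det(z-V)\,\det\big(\II-h_z^{-1}A-\xi(z)A\big)\,.
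$$
As $R(z)(\II-h_z^{-1}A)=A$, the last matrix equals
$(\II-\xi(z)R(z))(\II-h_z^{-1}A)$.
\end{proof}

\section{Effective energy, channels and the length of the box}\label{sec-channels}

The effective energy is $E=h_\lambda-w\in(-4,4)$. The matrix $\Delta_r$ has the
distinct eigenvalues $a_j$ and orthonormal eigenvectors $\chi_j$ given by
$$
a_j=2\cos\alpha_j\,,\qquad \chi_j(y)=\sqrt{\tfrac2{r+1}}\,\sin(y\alpha_j)\,,\qquad
\alpha_j=\frac{\pi j}{r+1}\,,\quad j=1,\ldots,r\,.
$$
The channel $j$ is called \emph{elliptic} if $|E-a_j|<2$ and \emph{hyperbolic}
if $|E-a_j|>2$. For an elliptic channel we write $E-a_j=2\cos\theta_j$ with
$\theta_j\in(0,\pi)$.

\begin{definition}
We call $\lambda$ \emph{generic} if, for every $r$, each channel is elliptic or
hyperbolic, and $\pi$ and the angles $\theta_j$ of the elliptic channels are
linearly independent over $\QQ$.
\end{definition}

\begin{lemma}\label{lem-generic}
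All but countably many $\lambda\in I_{w,\nu}$ are generic.
\end{lemma}

\begin{proof}
By \eqref{eq-hprime}, $E$ is strictly increasing in $\lambda$ on each side of
$[-\sigma,\sigma]$. So it suffices to exclude countably many $E$, and we start
with the values $a_j\pm2$. Next fix $r$, a non-empty set $S$ of channels and
non-zero integers $q_j$, $j\in S$. The function $\sum_{j\in S}q_j\theta_j$ is
real analytic in $E$ on the interval $(\max_Sa_j-2,\;\min_Sa_j+2)$, with
derivative $-\sum_{j\in S}q_j\,(4-(E-a_j)^2)^{-1/2}$. Exactly one term of this
sum is unbounded near the right endpoint. Hence the function is not constant,
and it lies in $\pi\ZZ$ for only countably many $E$. There are countably many
choices of $r$, $S$ and $(q_j)$.
\end{proof}

In the rest of this section and in the next one we fix a generic $\lambda$, a
width $r$, a set $J$ of $N\geq1$ elliptic channels and a real matrix
$D=\diag(d_j)_{j\in J}$. We put $s=mn$, where $m\in\NN$ will tend to infinity,
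and introduce
$$
\eps=\frac{h_\lambda^2\,\sigma_\lambda}{\sqrt{m(r+1)}}\,,\qquad
\kappa=\frac{\eps\,(r+1)}{h_\lambda^2}=\sigma_\lambda\sqrt{\frac{r+1}m}\,,\qquad
z=z(\zeta)=\lambda+\frac{\eps\,\zeta}{n\,h'_\lambda}\,.
$$

\begin{definition}
The length $n$ is \emph{tuned} to $m$ if $n\geq m$ and
\begin{align*}
\dist\Big((n+1)\theta_j-\frac{\eps\,d_j}{2\sin\theta_j}\,,\;\pi\ZZ\Big)&\le\eps^2
&&\text{for } j\in J,\\
\dist\Big((n+1)\theta_j-\frac\pi2\,,\;\pi\ZZ\Big)&\le\eps^2
&&\text{for elliptic } j\notin J.
\end{align*}
\end{definition}

Since $\lambda$ is generic, Kronecker's theorem shows that \emph{for every $m$
there are arbitrarily large tuned $n$}.

Let $U$ be the $\Lambda\times J$ matrix with the columns
$$
u_j(x,y)=2\sin(x\theta_j)\sin(y\alpha_j)\,,\qquad j\in J\,.
$$
Fix $\rho\geq\|D\|+1$. The constants in $\Oo(\cdot)$ may depend on $\rho$ and on
the fixed data. They do not depend on $m$, $n$, $\zeta$, the sites or the
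randomness.

\begin{lemma}\label{lem-green}
Let $m$ be large and let $n$ be tuned to $m$.
\begin{enumerate}
\item[(a)] On $|\zeta|\le\rho$ there are holomorphic functions
$t_j(\zeta)=\zeta-d_j+\Oo(\eps)$, $j\in J$, such that $\det(h_z-A)$ equals
$\prod_{j\in J}t_j(\zeta)$ times a holomorphic function without zeros.
\item[(b)] On $|\zeta|=\rho$ we have $\kappa R(z)=U(\zeta-D)^{-1}U^\top+B(\zeta)$,
where all entries of $B(\zeta)$ are $\Oo(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_j=h_z-w-a_j-\Delta_n$. Then $\det(h_z-A)=\prod_{j=1}^r\det L_j$ and
\begin{equation}\label{eq-channels}
(h_z-A)^{-1}=\sum_{j=1}^r L_j^{-1}\otimes\chi_j\chi_j^\top\,.
\end{equation}
If $j$ is hyperbolic, then $h_z-w-a_j$ stays a fixed distance away from
$[-2,2]\supset\spec\Delta_n$. So $L_j$ is invertible and $\|L_j^{-1}\|=\Oo(1)$.

If $j$ is elliptic, write $h_z-w-a_j=2\cos\vartheta_j$, where $\vartheta_j$ is
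holomorphic in $z$ near $\lambda$ and equals $\theta_j$ at $z=\lambda$. The
standard formulas for a path read
\begin{align}
\det L_j&=\frac{\sin((n+1)\vartheta_j)}{\sin\vartheta_j}\,,\label{eq-path-det}\\
L_j^{-1}(x,x')&=\frac{\sin(x\vartheta_j)\,\sin((n+1-x')\vartheta_j)}
{\sin\vartheta_j\,\sin((n+1)\vartheta_j)}\notag\\
&=\frac{\sin(x\vartheta_j)\cos(x'\vartheta_j)}{\sin\vartheta_j}
-\frac{\cot((n+1)\vartheta_j)}{\sin\vartheta_j}\,
\sin(x\vartheta_j)\sin(x'\vartheta_j)\label{eq-path-green}
\end{align}
for $x\le x'$, and $L_j^{-1}$ is symmetric. Taylor's formula gives
$$
\vartheta_j=\theta_j-\frac{\eps\,\zeta}{2n\sin\theta_j}+\Oo(\eps^2/n^2)\,.
$$
In particular, for $1\le x\le n$,
\begin{equation}\label{eq-sines}
\sin(x\vartheta_j)=\sin(x\theta_j)+\Oo(\eps)\,,\qquad\cos(x\vartheta_j)=\Oo(1)\,.
\end{equation}

For elliptic $j\notin J$, tuning gives $(n+1)\vartheta_j=\pi/2+\Oo(\eps)$ modulo
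$\pi$. Thus $\det L_j\neq0$ and the entries of $L_j^{-1}$ are $\Oo(1)$.

For $j\in J$, tuning and $1/n\le1/m=\Oo(\eps^2)$ give
$$
(n+1)\vartheta_j=-\frac{\eps\,(\zeta-d_j)}{2\sin\theta_j}+\Oo(\eps^2)\pmod\pi\,,
$$
so that
$$
t_j(\zeta):=-\frac{2\sin\theta_j}{\eps}\,\tan((n+1)\vartheta_j)=\zeta-d_j+\Oo(\eps)\,.
$$
By \eqref{eq-path-det}, $\det L_j$ is $t_j$ times a holomorphic function without
zeros. This proves (a).

On $|\zeta|=\rho$ we have $|\zeta-d_j|\geq1$. There \eqref{eq-path-green} and
\eqref{eq-sines} yield
$$
L_j^{-1}(x,x')=\frac{2\sin(x\theta_j)\sin(x'\theta_j)}{\eps\,(\zeta-d_j)}+\Oo(1)\,,
\qquad j\in J\,.
$$
By \eqref{eq-channels}, all entries of $\eps(r+1)(h_z-A)^{-1}-U(\zeta-D)^{-1}U^\top$
are therefore $\Oo(\eps)$. Since $h_z=h_\lambda+\Oo(\eps)$, part (b) follows.
\end{proof}

\section{The limit at fixed width}

Let $K_N$ be defined like $G_N$, but with variance $5/4$ on the diagonal. Let
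$b$ be a standard Gaussian variable independent of $K_N$.

\begin{proposition}\label{prop-width}
In the setting of Section~\ref{sec-channels}, assume that $i+j\neq r+1$ for all
$i,j\in J$. For each $m$ let $n=n(m)$ be tuned to $m$. Then, as $m\to\infty$,
$$
\Ee_m:=\frac{n\,h'_\lambda}{\eps}\,\spec(H^w_{n,r,mn}-\lambda)
\;\Rightarrow\;\spec(D+K_N+b\,\II_N)\,.
$$
\end{proposition}

\begin{proof}
For $z\in\DD$ put $\eta(z)=\xi(z)/\kappa$ and define the $N\times N$ matrix
$M(z)=U^\top\eta(z)\,U$. By \eqref{eq-xi}, uniformly in $z\in\DD$,
\begin{equation}\label{eq-eta}
\sum_{p\in\Lambda}\EE|\eta_p(z)|^2=\Oo(1)\,,\qquad
\EE\,\eta_p(\lambda)^2=\frac1{n(r+1)}\,.
\end{equation}

\smallskip
\emph{Step 1: $M(\lambda)\Rightarrow K_N+b\,\II_N$.}
The matrix $M(\lambda)$ is a sum of independent centered real symmetric
matrices, one for each $v_{p,\ell}$. Their norms are $\Oo(1/(\kappa s))$, which
tends to zero. By Lindeberg's central limit theorem it suffices to compute the
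limits of the covariances. By \eqref{eq-eta},
$$
\EE\big(M_{j_1j_2}(\lambda)\,M_{j_3j_4}(\lambda)\big)=
\Big(\frac4n\sum_{x=1}^n\prod_{c=1}^4\sin(x\theta_{j_c})\Big)
\Big(\frac4{r+1}\sum_{y=0}^r\prod_{c=1}^4\sin(y\alpha_{j_c})\Big)\,.
$$
Expand the first factor in exponentials. As $\lambda$ is generic, it tends to
zero unless $j_1,\ldots,j_4$ are $i,i,j,j$ in some order. In that case we use
$$
4\sin^2\!\phi\,\sin^2\!\psi=(1-\cos2\phi)(1-\cos2\psi)\,.
$$
The first factor then tends to $1+\frac12\delta_{ij}$. The second equals
$1+\frac12\delta_{ij}+\frac12\delta_{i+j,r+1}$, whose last term vanishes by
assumption. So the limit is $9/4$ for four equal indices, $1$ for two different
pairs, and $0$ otherwise. These are the covariances of $K_N+b\,\II_N$.

\smallskip
\emph{Step 2: Reduction to an $N\times N$ determinant.}
Fix $\rho\geq\|D\|+1$, let $z=z(\zeta)$, and for large $m$ define
$$
F_m(\zeta)=\det(z-H^w_{n,r,mn})\;
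\frac{h_z^{nr}\,\prod_{j\in J}t_j(\zeta)}{\det(z-V)\,\det(h_z-A)}\,,
\qquad|\zeta|\le\rho\,.
$$
By Lemma~\ref{lem-green}(a) the fraction extends to a holomorphic function
without zeros. Hence $F_m$ is holomorphic, and its zeros are the points of
$\Ee_m$ in the disc, with multiplicities.

Now let $|\zeta|=\rho$. The matrix $T=U(\zeta-D)^{-1}U^\top$ has rank at most
$N$ and entries bounded by $4N$. Lemmas~\ref{lem-char} and \ref{lem-green}(b)
give
$$
F_m(\zeta)=\det\big(\II-\eta(z)(T+B)\big)\prod_{j\in J}t_j(\zeta)\,.
$$
By \eqref{eq-eta} and Lemma~\ref{lem-det}, dropping $B$ changes this determinant
by a random variable $Z(\zeta)$ with $\EE|Z(\zeta)|^2=\Oo(\eps^2)$. Moreover,
$$
\det(\II-\eta(z)T)=\det\big(\II_N-(\zeta-D)^{-1}M(z)\big)
=\frac{\det(\zeta-D-M(z))}{\det(\zeta-D)}\,.
$$
Since $\prod_{j\in J}t_j(\zeta)=(1+\Oo(\eps))\det(\zeta-D)$, we arrive at
\begin{equation}\label{eq-F}
F_m(\zeta)=(1+\Oo(\eps))\,\det(\zeta-D-M(z))+\Oo(|Z(\zeta)|)\,,\qquad|\zeta|=\rho\,.
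\end{equation}

\smallskip
\emph{Step 3: Convergence of the zeros.}
The function $M$ is holomorphic on the fixed disc $\DD$, where
$\EE\|M(\cdot)\|^2=\Oo(1)$ by \eqref{eq-eta}. Cauchy's formula on $\partial\DD$
therefore gives
$$
\EE\sup_{|\zeta|\le\rho}\|M(z(\zeta))-M(\lambda)\|=\Oo(\eps/n)\,.
$$
Together with \eqref{eq-F} and the tightness of $M(\lambda)$, this implies
$$
\int_{|\zeta|=\rho}\big|F_m(\zeta)-\det(\zeta-D-M(\lambda))\big|\,|d\zeta|\;\to\;0
\quad\text{in probability.}
$$
By Cauchy's formula and Step 1, $F_m$ converges in distribution to
$\det(\zeta-D-K_N-b\,\II_N)$, for the topology of locally uniform convergence on
$|\zeta|<\rho$. The limit is a monic polynomial. By Hurwitz's theorem, the map
which sends a holomorphic function to its zero counting measure is vaguely
continuous at every function that is not identically zero. Hence the zeros
converge in distribution. All of them are real and $\rho$ was arbitrarily large,
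so the proposition follows.
\end{proof}

\section{From the Gaussian matrix to the GOE limit}

The locally finite counting measures on $\RR$ form a Polish space. So there are
continuous functions $\Psi_1,\Psi_2,\ldots$ on this space, with
$|\Psi_\ell|\le1$, such that
$$
\dd(\Ee,\Ee')=\sum_{\ell\geq1}2^{-\ell}\,\big|\EE\Psi_\ell(\Ee)-\EE\Psi_\ell(\Ee')\big|
$$
metrizes convergence in distribution of point processes.

\begin{proposition}\label{prop-diag}
There are non-random real diagonal matrices $D_N$ such that
$$
\frac{\sqrt N}\pi\,\spec(D_N+K_N+b\,\II_N)\;\Rightarrow\;\Sine
\qquad\text{as } N\to\infty .
$$
\end{proposition}

\begin{proof}
We choose the diagonal at random and show that a typical choice works. Let
$N\geq2$ and write $Y^\circ=Y-\frac1N\Tr(Y)\,\II_N$. Let $W$ be a diagonal matrix
with independent centered Gaussian entries of variance $3/4$, independent of
$(K_N,b)$. Then $G=W+K_N$ is a GOE matrix. With $D=W^\circ$ we have
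$$
X:=D+K_N+b\,\II_N=G^\circ+\beta\,\II_N\,,\qquad\beta=b+\tfrac1N\Tr K_N\,.
$$
The variable $\beta$ is centered Gaussian of variance $1+\frac5{4N}$, and it is
independent of $(D,G^\circ)$. Put $\Ee=\frac{\sqrt N}\pi\spec X$.

First we average over $D$. Since $\frac1N\Tr G$ is centered Gaussian of variance
$2/N$ and independent of $G^\circ$, the matrix $X$ has the same law as
$G+(1-\frac3{4N})^{1/2}\,b\,\II_N$. Conditioning on $b$, we obtain
$\dd(\Ee,\Sine)\to0$ from \eqref{eq-GOE} and dominated convergence.

Next we estimate the dependence on $D$. For traceless symmetric $Y$ let
$$
\Theta_\ell(Y)=\EE\,\Psi_\ell\Big(\tfrac{\sqrt N}\pi\spec(Y+\beta\,\II_N)\Big)\,.
$$
This function is bounded by $1$ and invariant under orthogonal conjugation. The
off-diagonal entries of $G^\circ$ are independent of the pair
$(D,\diag G^\circ)$, where $\diag G^\circ$ is the diagonal part of $G^\circ$.
Hence
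$$
\EE\big[\Psi_\ell(\Ee)\,\big|\,D\big]=\EE\big[\Theta_\ell(G^\circ)\,\big|\,D\big]
=\EE\Big[\,\EE\big[\Theta_\ell(G^\circ)\,\big|\,\diag G^\circ\big]\,\Big|\,D\Big]\,.
$$
Conditioning does not increase the variance, so by Lemma~\ref{lem-var} this
random variable has variance at most $2/(N+2)$. It follows that
$$
\EE\sum_{\ell\geq1}2^{-\ell}\,
\Big|\EE\big[\Psi_\ell(\Ee)\,\big|\,D\big]-\EE\Psi_\ell(\Sine)\Big|
\;\le\;\sqrt{\frac2{N+2}}+\dd(\Ee,\Sine)\;\to\;0\,.
$$
Let $D_N$ be a value of $D$ at which the sum does not exceed its expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{lem-generic} we may assume that $\lambda$ is generic. As $|E|<4$,
the interval $(E-2,E+2)$ meets $(0,2)$ or $(-2,0)$ in a non-empty open interval.
The numbers $a_j$ become dense in $[-2,2]$ as $r\to\infty$. So for each $k$ there
are $r_k\geq k$ and a set $J_k$ of $k$ elliptic channels whose $a_j$ are all
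positive or all negative. Since $a_{r_k+1-j}=-a_j$, we have $i+j\neq r_k+1$ for
all $i,j\in J_k$.

Apply Proposition~\ref{prop-width} with $r=r_k$, $J=J_k$, $N=k$ and the matrix
$D=D_k$ of Proposition~\ref{prop-diag}. For each $m$ choose the tuned length
$n(m)$ so large that $f(n(m))>m$. We then find $m_k\geq k\,r_k$ with
$$
\dd\Big(\tfrac{\sqrt k}\pi\,\Ee_{m_k}\,,\;
\tfrac{\sqrt k}\pi\spec(D_k+K_k+b\,\II_k)\Big)\le\frac1k\,.
$$
Set $n_k=n(m_k)$ and $s_k=m_kn_k$. By Proposition~\ref{prop-diag}, the asserted
convergence holds with
$$
\Nn_k=\frac{1+h_\lambda^2\sigma_\lambda^2}{\pi\,h_\lambda^2\,\sigma_\lambda}\,
\sqrt{k\,n_k\,s_k\,(r_k+1)}\,.
$$
Finally, $n_k\geq m_k\geq k\,r_k$ and $k\le r_k\le m_k=s_k/n_k<f(n_k)$, which
gives all the growth conditions.
\end{proof}

\appendix

\section{Determinants with independent diagonal factors}

\begin{lemma}\label{lem-det}
Let $C\geq1$ and $0\le\delta\le(8eC)^{-1/2}$. Let $\eta=\diag(\eta_p)$ be a
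finite diagonal matrix with independent centered complex entries and
$\sum_p\EE|\eta_p|^2\le C$. Let $T$ and $B$ be non-random matrices of the same
size, such that $T$ has rank at most $N$, $|T_{pq}|\le C$ and
$|B_{pq}|\le\delta$. Then
$$
\EE\,\big|\det(\II-\eta(T+B))-\det(\II-\eta T)\big|^2\,\le\,C'\,\delta^2\,,
$$
where $C'$ depends only on $C$ and $N$.
\end{lemma}

\begin{proof}
For a set $S$ of indices let $\eta_S=\prod_{p\in S}\eta_p$, and let $X_S$ be the
corresponding principal submatrix of a matrix $X$. Then
$$
\det(\II-\eta X)=\sum_S(-1)^{|S|}\,\eta_S\,\det X_S\,.
$$
The $\eta_S$ are orthogonal in $L^2$, and $\sum_{|S|=k}\EE|\eta_S|^2\le C^k/k!$.

For $|S|=k\geq1$, expand $\det(T+B)_S-\det T_S$ by linearity in the columns.
This gives $2^k-1$ determinants, each with at least one column from $B_S$. Those
with more than $N$ columns from $T_S$ vanish. By Hadamard's inequality, each of
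the others has modulus at most $k^{k/2}\,C^N\delta^{\max(1,k-N)}$. Using
$k^k\le e^kk!$, we bound the expectation in question by
$$
\sum_{k\geq1}\frac{C^k}{k!}\,4^k\,k^k\,C^{2N}\,\delta^{2\max(1,k-N)}
\,\le\,C^{2N}\sum_{k\geq1}(4eC)^k\,\delta^{2\max(1,k-N)}\,.
$$
As $4eC\delta^2\le\frac12$, this is at most $C^{2N}(N+2)(4eC)^{N+1}\delta^2$.
\end{proof}

\section{Invariant functions and the diagonal of the GOE}

Let $N\geq2$, and let $\Ss$ be the space of real symmetric $N\times N$ matrices
of trace zero with the scalar product $\frac12\Tr(XY)$. Its dimension is
$(N-1)(N+2)/2$. The traceless part $G^\circ$ of a GOE matrix is a standard
Gaussian vector in $\Ss$.

We use the Hermite expansion in the following form \cite[Chapter~4]{Ja}. Square
integrable functions $\Theta$ of $G^\circ$ correspond isometrically to sequences
of symmetric tensors $\Theta^{(k)}\in\Ss^{\otimes k}$, $k\geq0$, where
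$\Theta^{(0)}$ is the mean. For an orthogonal projection $Q$ of $\Ss$, the
conditional expectation given $QG^\circ$ acts on $\Theta^{(k)}$ as
$Q^{\otimes k}$.

\begin{lemma}\label{lem-var}
Let $\Theta:\Ss\to\RR$ be bounded and measurable, with
$\Theta(OYO^\top)=\Theta(Y)$ for all orthogonal matrices $O$. Then
$$
\Var\,\EE\big[\Theta(G^\circ)\,\big|\,\diag G^\circ\big]
\,\le\,\frac2{N+2}\,\Var\Theta(G^\circ)\,.
$$
\end{lemma}

\begin{proof}
For orthogonal $O$, the map $Q_OY=O^\top\diag(OYO^\top)\,O$ is an orthogonal
projection of $\Ss$ of rank $N-1$. Its Haar average defines a quadratic form
$\int\langle Y,Q_OY\rangle\,dO$ which is invariant under conjugation. This form
is a symmetric homogeneous quadratic polynomial in the eigenvalues of $Y$. As
$\Tr Y=0$, it is a multiple of $\Tr Y^2$. So the average of $Q_O$ is a scalar,
and taking traces gives
$$
\int Q_O\,dO=\frac{N-1}{\dim\Ss}\;\II=\frac2{N+2}\;\II\,.
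$$
Both $\Theta$ and the law of $G^\circ$ are invariant. Hence, for every $O$, the
variance to be estimated equals
\begin{align*}
\Var\,\EE\big[\Theta(G^\circ)\,\big|\,Q_OG^\circ\big]
&=\sum_{k\geq1}\big\langle\Theta^{(k)},\,Q_O^{\otimes k}\,\Theta^{(k)}\big\rangle\\
&\le\sum_{k\geq1}\big\langle\Theta^{(k)},\,
(Q_O\otimes\II^{\otimes(k-1)})\,\Theta^{(k)}\big\rangle\,.
\end{align*}
Now integrate over $O$ and use
$\sum_{k\geq1}\|\Theta^{(k)}\|^2=\Var\Theta(G^\circ)$.
\end{proof}

\begin{thebibliography}{BCLM}

\bibitem[And]{And} P.~W. Anderson, \emph{Absence of diffusion in certain random
lattices}, Phys. Rev. \textbf{109} (1958), 1492--1505.

\bibitem[BCLM]{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey,
\emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups}, Int.
Math. Res. Not. (2011), 2177--2216.

\bibitem[BCG]{BCG} C. Bordenave, D. Chafa\"{\i} and D. Garc\'{\i}a-Zelada,
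\emph{Convergence of the spectral radius of a random matrix through its
characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022),
1163--1181.

\bibitem[BH]{BH} P. Bourgade and J. Huang, \emph{Loop equations characterize
random matrix statistics}, arXiv:2607.07617 (2026).

\bibitem[CSZ]{CSZ} F. Caravenna, R. Sun and N. Zygouras, \emph{Polynomial chaos
and scaling limits of disordered systems}, J. Eur. Math. Soc. \textbf{19}
(2017), 1--65.

\bibitem[Co]{Co} T.~A. Courtade, \emph{Rigid characterizations of probability
measures through independence, with applications}, arXiv:2403.06615 (2024).

\bibitem[ESYY]{ESYY} L. Erd\H{o}s, B. Schlein, H.-T. Yau and J. Yin, \emph{The
local relaxation flow approach to universality of the local statistics for
random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012),
1--46.

\bibitem[Ja]{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University
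Press, 1997.

\bibitem[Me]{Me} M.~L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem[Mi]{Mi} N. Minami, \emph{Local fluctuation of the spectrum of a
multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177}
(1996), 709--725.

\bibitem[Sa1]{Sa1} C. Sadel, \emph{Anderson transition at two-dimensional growth
rate on antitrees and spectral theory for operators with one propagating
channel}, Ann. Henri Poincar\'e \textbf{17} (2016), 1631--1675.

\bibitem[Sa2]{Sa2} C. Sadel, \emph{GOE statistics for Anderson models on
antitrees and thin boxes in $\ZZ^3$ with deformed Laplacian}, Electron. J.
Probab. \textbf{23} (2018), no.~76, 1--24; arXiv:1710.05253.

\bibitem[SV]{SV} C. Sadel and B. Vir\'ag, \emph{A central limit theorem for
products of random matrices and GOE statistics for the Anderson model on long
boxes}, Comm. Math. Phys. \textbf{343} (2016), 881--919.

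\bibitem[VV1]{VV1} B. Valk\'o and B. Vir\'ag, \emph{Continuum limits of random
matrices and the Brownian carousel}, Invent. Math. \textbf{177} (2009),
463--508.

\bibitem[VV2]{VV2} B. Valk\'o and B. Vir\'ag, \emph{Random Schr\"odinger
operators on long boxes, noise explosion and the GOE}, Trans. Amer. Math. Soc.
\textbf{366} (2014), 3709--3728.

\end{thebibliography}

\end{document}
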